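\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathrm{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vr}{\leqslant_{vr}}
\newcommand{\leqs}{\leqslant}

\begin{document}

\title{Averaging virtual retractions in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Minasyan states that, in a residually finite group, finite index overgroups of finitely generated virtually abelian virtual retracts are again virtual retracts. We give a short proof from the definitions, by multiplying together the conjugates of a single retraction. We also shorten the proof of his criterion for a subgroup of a virtually free group to be a virtual free factor.
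\end{abstract}

\maketitle

\section{Introduction}
A \emph{retraction} of a group $K$ onto a subgroup $H$ is a homomorphism $\rho:K\to H$ fixing every element of $H$.

\begin{defn}
A subgroup $H$ of a group $G$ is a \emph{virtual retract}, written $H\vr G$, if some finite index subgroup of $G$ contains $H$ and admits a retraction onto it. When this holds for all cyclic subgroups $H$, the group $G$ has \emph{property (VRC)}.
\end{defn}

Property (VRC) was introduced by Long and Reid \cite{L-R} and studied systematically by Minasyan \cite{Min}. A basic difficulty of the subject is that a finite index overgroup of a virtual retract need not be a virtual retract \cite[Example~3.6]{Min}. The central result of \cite{Min} removes this difficulty for virtually abelian subgroups, and our purpose is to give it a simpler proof.

\begin{thm}[{\cite[Theorem~1.4]{Min}}]\label{thm:main}
Suppose that $H\leqs A\leqs G$, where $G$ is residually finite, $|A:H|<\infty$, and $H$ is a finitely generated virtually abelian group. If $H\vr G$ then $A\vr G$.
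\end{thm}

\begin{cor}[{\cite[Lemma~5.2.(a)]{Min}}]\label{cor:vrc}
Property (VRC) passes to finite index overgroups.
\end{cor}

The original proof of Theorem~\ref{thm:main} has four stages. First, a lemma of Hsu and Wise \cite{Hsu-Wise} on the separability of retracts gives a finite index subgroup meeting $A$ exactly in $H$ \cite[Lemmas~2.2 and~2.4]{Min}. This is used to construct a finitely generated virtually abelian quotient $P$ of $G$ into which $A$ injects \cite[Lemma~4.1]{Min}. Next, every subgroup of $P$ is shown to be a virtual retract, by tensoring with $\Q$, applying Maschke's theorem and clearing denominators \cite[Lemma~4.2 and Corollary~4.3]{Min}. Finally, the virtual retraction is pulled back to $G$. The later treatments known to us, by Merladet Urig\"uen and Minasyan (\cite[Section~3]{MM1} and \cite[Subsection~2.2]{MM2}), also work through virtually abelian quotients.

The proof in Section~\ref{sec:vab} replaces these stages with one formula and quotes no outside result. We choose a free abelian normal subgroup $T$ of finite index in $A$, lying in $H$, and multiply together the conjugates of the given retraction under $A/T$. The product is defined on a finite index subgroup of $G$, commutes with conjugation by $A$, and restricts to a power map on $T$. It is usually not a retraction, but this does not matter, because only its kernel is needed.

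The averaging device is classical: it underlies the usual proof of Maschke's theorem, as well as the transfer. Its closest use that we know of is in the paper of Touikan and Minasyan \cite{TM} on normal virtual retracts, where a projection of an abelian group onto the center of a normal subgroup is averaged over a finite group. Our last step, which removes a finite intersection using residual finiteness, is the same as in \cite[Lemma~3.4]{Min}. What we add is the observation that the given virtual retraction can itself be averaged inside $G$, so that no quotient of $G$ has to be prepared beforehand.

The paper \cite{Min} contains a second, independent theorem, which was used there to prove a conjecture of Brunner and Burns \cite{BB}.

\begin{thm}[{\cite[Theorem~1.8]{Min}}]\label{thm:hall}
Suppose that $F\leqs G$, where both groups are finitely generated and $G$ is virtually free. The following are equivalent:
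\begin{itemize}
\item[(i)] some finite index subgroup of $G$ has $F$ as a free factor;
\item[(ii)] $\C_F(f)$ has finite index in $\C_G(f)$ whenever $f\in F\setminus\{1\}$ has finite order.
\end{itemize}
\end{thm}

In Section~\ref{sec:vf} we shorten its proof as well. Here we keep Minasyan's plan of separating an $F$-invariant subtree from its translates and then collapsing it. The subtree now comes from a count of orbits, in place of an argument with hyperbolic elements and their axes, and the separation takes a few lines.

\section{Background}
\subsection{Notation and complements}
We write $\C_G(f)$ for the centralizer of $f$ in $G$. If $T$ is an abelian group, then $T^n=\{t^n\mid t\in T\}$. A group is \emph{residually finite} if every finite set of non-trivial elements is disjoint from some finite index normal subgroup.

\begin{rem}\label{rem:compl}
Let $A,N\leqs G$, where $A$ normalizes $N$, $A\cap N=\{1\}$ and $|G:NA|<\infty$. Then $A\vr G$, because the projection $NA=N\rtimes A\to A$ is a retraction.
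\end{rem}

\subsection{Trees and virtually free groups}\label{subsec:trees}
The following classical facts are needed only for Theorem~\ref{thm:hall}. Actions on trees are without edge inversions, and \emph{cocompact} means that the quotient graph is finite.

\begin{itemize}
\item[(a)] A finitely generated virtually free group acts cocompactly on some tree with finite vertex stabilizers \cite{KPS}. Since an element of finite order fixes a vertex, such a group has finitely many conjugacy classes of elements of finite order.

\item[(b)] A finitely generated subgroup $F$ of a virtually free group $G$ is an intersection of finite index subgroups, that is, it is closed in the profinite topology. For free groups this is M.~Hall's theorem \cite{Hall}. In general, take a free subgroup $G_0$ of finite index and note that $F$ is a finite union of cosets of the closed subgroup $F\cap G_0$.

\item[(c)] If a group $K$ acts on a tree and all edges at a vertex $x$ have trivial stabilizers, then the stabilizer of $x$ is a free factor of $K$. Indeed, in the Bass--Serre presentation of $K$ \cite[I.5.1 and I.5.4]{Serre} this vertex group occurs in no relations other than its own.
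\end{itemize}

\section{Averaging retractions onto virtually abelian subgroups}\label{sec:vab}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho:K\to H$ be a retraction, where $|G:K|<\infty$. Take a free abelian subgroup of finite index in $H$ and let $T$ be its normal core in $A$. Thus $T\subseteq H$ is free abelian of finite rank, $T\lhd A$, and $n=|A:T|$ is finite. The subgroup $\rho^{-1}(T)$ has finite index in $G$, and hence finitely many conjugates. Therefore
\[
L=\bigcap_{a\in A}a^{-1}\rho^{-1}(T)\,a
\]
has finite index in $G$. It contains $T$ and is normalized by $A$.

Each $a\in A$ gives a retraction
\[
\rho_a:L\to T,\qquad \rho_a(x)=a^{-1}\rho(axa^{-1})\,a .
\]
For $t\in T$ we have $\rho_{ta}=\rho_a$, because $\rho$ is a homomorphism fixing $t$. Since $T$ is abelian, we can therefore define a homomorphism
\[
\sigma:L\to T,\qquad \sigma(x)=\prod_{Ta\in A/T}\rho_a(x).
\]
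If $b\in A$ then $\rho_a(bxb^{-1})=b\,\rho_{ab}(x)\,b^{-1}$, and $Tab$ runs over $A/T$ as $Ta$ does. Hence
\[
\sigma(bxb^{-1})=b\,\sigma(x)\,b^{-1}\quad\text{and}\quad\sigma(t)=t^n
\qquad\text{for all } b\in A,\ x\in L,\ t\in T.
\]

Set $N=\ker\sigma$. The first identity shows that $A$ normalizes $N$. The second shows that $T\cap N=\{1\}$, so $A\cap N$ is finite. It also shows that $NT=\sigma^{-1}(T^n)$, which has finite index in $L$ because $T/T^n$ is finite. Thus $|G:NA|<\infty$.

By residual finiteness, some finite index normal subgroup $M\lhd G$ meets $A\cap N$ trivially. Then $N'=N\cap M$ is normalized by $A$, $A\cap N'=\{1\}$, and $|NA:N'A|\le |N:N'|<\infty$. So $A\vr G$ by Remark~\ref{rem:compl}.
\end{proof}

\begin{ex}
Let $G=(\Z\times\Z)\rtimes\langle\alpha\rangle$, where the involution $\alpha$ swaps the coordinates. Let $H=T$ be the diagonal, $A=H\langle\alpha\rangle$ and $\rho(x,y)=(x,x)$. The kernel of $\rho$ is not normalized by $A$, and intersecting its conjugates leaves only the trivial subgroup. Averaging gives $\sigma(x,y)=(x+y,x+y)$, so $N$ is the antidiagonal and $|G:NA|=2$.
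\end{ex}

The corollary follows in the same way as in \cite{Min}.

\begin{proof}[Proof of Corollary~\ref{cor:vrc}]
Let $K$ be a finite index subgroup of $G$ with (VRC). Given $g\in K\setminus\{1\}$, compose a virtual retraction onto $\langle g\rangle$ with a map onto a finite quotient of $\langle g\rangle$ in which $g$ survives. The kernel has finite index and omits $g$. Hence $K$, and therefore $G$, is residually finite. If $A\leqs G$ is cyclic then $H=A\cap K$ is a virtual retract of $K$, and so of $G$. Theorem~\ref{thm:main} now gives $A\vr G$.
\end{proof}

\begin{rem}
(a) The proof of Theorem~\ref{thm:main} works for any abelian $T$ on which $t\mapsto t^n$ has finite kernel and finite cokernel, since $A\cap N$ and $|L:NT|$ then remain finite. For instance, the theorem holds whenever a finite index subgroup of $H$ embeds in a finite dimensional vector space over $\Q$, even if $H$ is not finitely generated.

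(b) Residual finiteness was used only to remove $A\cap N$, which is a finite normal subgroup of $A$. It can thus be omitted if $A$ has no non-trivial finite normal subgroups (cf.\ \cite[Lemma~2.12]{MM2}).
\end{rem}

\section{Virtual free factors}\label{sec:vf}
Throughout this section $F\leqs G$ are as in Theorem~\ref{thm:hall}, and (a)--(c) refer to Subsection~\ref{subsec:trees}. Using (a), fix a cocompact action of $G$ on a tree $\cT$ with finite vertex stabilizers. The first paragraph of the next proof is the standard argument that centralizers act cocompactly on fixed point sets (compare \cite{Ruane} for CAT($0$) spaces).

\begin{lemma}\label{lem:count}
If condition (ii) of Theorem~\ref{thm:hall} holds, then the edges of $\cT$ with non-trivial stabilizer in $F$ form finitely many $F$-orbits.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_k$ represent the $G$-orbits of edges, and let $f\in F\setminus\{1\}$ have finite order. Write each edge fixed by $f$ in the form $ge_i$ and label it with the pair $(i,g^{-1}fg)$. There are finitely many labels, as $g^{-1}fg$ lies in the finite stabilizer of $e_i$. If $ge_i$ and $he_i$ have the same label, then $hg^{-1}$ centralizes $f$ and takes the first edge to the second. So the edges fixed by $f$ form finitely many $\C_G(f)$-orbits and hence, by (ii), finitely many $\C_F(f)$-orbits.

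An element fixing an edge has finite order, and by (a) the group $F$ has finitely many conjugacy classes of elements of finite order. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
If $F$ is a free factor of a finite index subgroup $K$, then $F$ is malnormal in $K$. So $\C_F(f)=\C_G(f)\cap K$ for all $f\in F\setminus\{1\}$, which gives (ii).

Conversely, assume (ii). Let $S$ be a finite generating set of $F$ and let $v$ be a vertex of $\cT$. Choose a finite subtree $\cD$ containing $v$, the vertices $sv$ for $s\in S$, and an edge from each of the orbits in Lemma~\ref{lem:count}. Since $s\cD$ meets $\cD$ for every $s\in S$, the union $\cX=F\cD$ is a subtree. Every edge outside $\cX$ has trivial stabilizer in $F$.

Only finitely many $g\in G$ satisfy $g\cD\cap\cD\neq\emptyset$. By (b), there is a finite index subgroup $K\supseteq F$ omitting all such elements that lie outside $F$. If $g\in K$ and $g\cX$ meets $\cX$, then $f_1gf_2\cD$ meets $\cD$ for some $f_1,f_2\in F$. Hence $f_1gf_2\in F$, and so $g\in F$.

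Thus distinct $K$-translates of $\cX$ are disjoint. Collapsing each of them to a point gives a tree with an action of $K$, in which $\cX$ becomes a vertex $x$ with stabilizer $F$. The stabilizer of an edge at $x$ lies in $F$ and fixes an edge of $\cT$ outside $\cX$, so it is trivial. By (c), $F$ is a free factor of $K$.
\end{proof}

\begin{rem}
The same proof gives the expanded statement \cite[Theorem~10.3]{Min}. The first paragraph uses only that $F$ is malnormal in a finite index subgroup. The second produces, for any choice of $\cT$, an $F$-invariant $F$-cocompact subtree such that all edges leaving it have trivial stabilizers in $F$. The last two paragraphs apply to any such subtree, since it has the form $F\cD$ for a finite subtree $\cD$.
\end{rem}

\end{document}
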